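\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand\NN{\mathbb N}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\zero{\mathtt 0}
\newcommand\one{\mathtt 1}

\begin{document}

\title{A Direct Proof of Borel Isomorphism for SPR Markov Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Boyle, Buzzi and
G\'omez that entropy, period and periodic orbit counts are complete
invariants of Borel conjugacy for strongly positively recurrent Markov
shifts.
\end{abstract}

\maketitle

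\section{Introduction}

The subject of this note is the following theorem of Boyle, Buzzi and
G\'omez. Markov shifts here may have countably many states, and SPR
stands for strongly positively recurrent. The free part $X^\circ$ of a
system $X$ is its set of nonperiodic points, and $\cong$ denotes Borel
isomorphism. The remaining terms are defined in Section \ref{sec:def}.

\begin{theorem}\cite{BBG2014}\label{main}
Mixing SPR Markov shifts $X$ and $Y$ satisfy $X^\circ\cong Y^\circ$ if
and only if $h(X)=h(Y)$.
\end{theorem}

Hochman \cite{Hochman2013} had earlier found such an isomorphism off
sets which are null for all invariant probabilities. Salo \cite{Salo}
has shown that the isomorphism cannot in general be a homeomorphism,
even for shifts of finite type.

We know of two proofs of Theorem \ref{main}. The one in \cite{BBG2014}
starts from the almost isomorphism theorem of \cite{BBG2006}, which is
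obtained by comparing zeta functions and deleting an infinite sequence
of periodic orbits. It treats the remaining points with Krieger's
embedding theorem, a covering lemma for periodic orbits, and an
approximation of loop systems by shifts of finite type. The other proof
\cite{Hochman2019} gives a much more general result. It combines
Ornstein theory, the uniform generator theorem of \cite{Hochman2013},
and the existence of two-set generators for Borel systems with no
invariant probability.

The proof below needs none of these results. Beyond textbook facts, it
uses only Gurevich's formulas for the entropy and for the measure of
maximal entropy. Call a subsystem $Z$ of a Markov shift
{\bf $\lambda$-thin} if it has no periodic points and, for each vertex
$b$, the set of loops at $b$ which occur in recurrent points of $Z$ has
growth rate less than $\lambda$. Theorem \ref{main} follows quickly from
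the next two statements.

\begin{theorem}\label{absorb}
Let $Y$ be a mixing Markov shift with $h(Y)=\log\lambda>0$, and let $Z$
be a $\lambda$-thin subsystem of any Markov shift. Then $Z$ embeds into
$Y^\circ$, and $Y^\circ\sqcup Z\cong Y^\circ$.
\end{theorem}

\begin{theorem}\label{common}
Let $X$ and $Y$ be mixing SPR Markov shifts of entropy $\log\lambda>0$.
There are Borel isomorphic subsystems $X_0\subset X$ and $Y_0\subset Y$
such that $X^\circ\setminus X_0$ and $Y^\circ\setminus Y_0$ are
$\lambda$-thin.
\end{theorem}

Both are proved by cutting a point into loops and replacing each loop by
another of the same length. The main simplification is in Theorem
\ref{common}, which takes the place of the almost isomorphism theorem.
Let $f$ be the generating series of the first return loops at a vertex.
If we cut at a non-overlapping set of marker loops with series $g$, the
series of the pieces depends only on $g/(1-f)$. We choose markers with
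\[
g=z^N(1-f)R,\qquad\text{where}\quad R=\sum_{n\geq0}R_nz^n,\quad R_0=1,
\quad R_n=\lceil\lambda R_{n-1}\rceil .
\]
Then $f$ cancels, and every mixing SPR shift of entropy $\log\lambda$
has the same number of pieces of each length.

The classification for arbitrary period is deduced at the end of the
paper.

\subsection*{Sources of the ideas}
The division into a common part and a remainder of lower entropy comes
from \cite{BBG2014}, as does the use of infinitely many disjoint copies
of the remainder to absorb it. The aim of finding a common loop system
comes from \cite{BBG2006}. Matching the return statistics of markers is
a standard method in finitary coding \cite{KS,Spinka}. For shifts of
finite type, marks with a common first return series also appear in the
recent preprint \cite{Decidable}; we have seen only excerpts of it, and
claim no priority over it in that case. Our marker sets are Bilotta's
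non-overlapping codes \cite{Bilotta}, Lemma \ref{lem:cut} is the
overlap-free case of a classical pattern count \cite{GO}, and cutting a
point at the first suitable word it contains is a device used in
\cite{Hochman2019}. What we add is the choice of $g$ above and the
resulting short route to Theorem \ref{main}.

\section{Definitions and background}\label{sec:def}

A {\bf Borel system} is a standard Borel space with a Borel
automorphism, and a {\bf subsystem} is an invariant Borel subset. An
{\bf embedding} is an equivariant Borel injection, and an
{\bf isomorphism} is a surjective embedding. Recall that a Borel
injection between standard Borel spaces has Borel image and Borel
inverse, and that every standard Borel space has a Borel injection into
$\{0,1\}^{\NN}$ \cite[Section 15]{Kechris}. The {\bf entropy} $h(X)$ is
the supremum of the entropies of the invariant Borel probabilities.

A {\bf Markov shift} is the space of bi-infinite edge paths in a
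countable directed graph, with the left shift $\sigma$. It is
{\bf irreducible} if the graph is strongly connected. Its {\bf period}
is then the g.c.d.\ of the lengths of closed paths, and it is
{\bf mixing} if the period is $1$. A {\bf word} is a finite path $u$, of
length $|u|$. We write $[u]$ for the set of points in which $u$ occurs
at position $0$, and $[b]$ for the set of points at the vertex $b$ at
time $0$. A point is {\bf recurrent} if each word occurring in it does
so at a set of positions unbounded above and below.

A {\bf loop} at $b$ is a word from $b$ to $b$. It is a
{\bf first return loop} if it does not visit $b$ in between. For a set
$\cA$ of words, $\cA(n)$ is the subset of words of length $n$. The
{\bf series} of $\cA$ is $\sum_n|\cA(n)|z^n$, and its {\bf growth rate}
is $\limsup_n|\cA(n)|^{1/n}$. The set $\cA$ is {\bf non-overlapping} if,
in any path, distinct occurrences of words of $\cA$ occupy disjoint sets
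of positions.

We use two facts due to Gurevich \cite{Gurevich1969,Gurevich1970} (see
also \cite[Chapter 7]{Kitchens}). Let $X$ be irreducible, with
$h(X)=\log\lambda$.
\begin{enumerate}
\item[(G1)] The loops at any vertex have growth rate $\lambda$. If $X$
is mixing, the $\limsup$ is a limit.
\item[(G2)] If $\lambda<\infty$, there is at most one measure of maximal
entropy. Such a measure $\mu$ is a stationary Markov measure of full
support, and $\mu[u]=\mu[b]\lambda^{-|u|}$ for each loop $u$ at a vertex
$b$.
\end{enumerate}
By (G1), $h(X)>0$ exactly when there are at least two first return loops
at a given vertex. Otherwise $X$ is a single periodic orbit.

As in \cite{BBG2014}, an irreducible Markov shift $X$ is {\bf SPR} if it
has finite entropy and a measure of maximal entropy $\mu$ such that, for
each nonempty open set $U$,
\begin{equation}\label{eq:spr}
\mu\Big(X\setminus\bigcup_{j=0}^{n-1}\sigma^{-j}U\Big)\to0
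\quad\text{exponentially fast as } n\to\infty .
\end{equation}
We need only the following well-known consequences.

\begin{lemma}\label{lem:spr}
Let $X$ be SPR with $h(X)=\log\lambda$, and let $b$ be a vertex.
\begin{enumerate}
\item For any word $w$, the loops at $b$ not containing $w$ have growth
rate less than $\lambda$.
\item The series $f$ of the first return loops at $b$ has radius of
convergence greater than $1/\lambda$, and $f(1/\lambda)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The loops at $b$ of length $n$ define disjoint cylinders, each of
measure $\mu[b]\lambda^{-n}$. If the loop does not contain $w$, the
points of its cylinder miss $[w]$ at times $0,\dots,n-|w|$. If it is a
first return loop, they miss $[b]$ at times $1,\dots,n-1$. So
\eqref{eq:spr} gives both growth bounds. By Poincar\'e recurrence, the
cylinders of the first return loops partition $[b]$ up to a null set,
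whence $f(1/\lambda)=1$.
\end{proof}

\section{Embedding a thin system}

This section contains the proof of Theorem \ref{absorb}. Let $Y$ be a
mixing Markov shift with $h(Y)=\log\lambda>0$, and fix a vertex $a$. We
call the first return loops at $a$ {\bf letters}, so that each loop at
$a$ is uniquely a string of letters. Fix two distinct letters $\zero$
and $\one$. For $k\geq1$, let $\cM_k$ be the set of loops at $a$ which
begin with $\zero^k$, end with $\one^k$, and contain no other occurrence
of $\zero^k$ or $\one^k$.

\begin{lemma}\label{lem:markers}
Each $\cM_k$ is non-overlapping. If $1<\gamma<\lambda$ and $k$ is large
enough, then $|\cM_k(n)|\geq\gamma^n$ for all sufficiently large $n$.
\end{lemma}

We first show how the lemma gives the theorem.

\begin{proof}[Proof of Theorem \ref{absorb}]
Let $Y_k\subset Y$ be the set of bi-infinite concatenations of words of
$\cM_k$. In a point of $Y_k$ the longest run of the letter $\zero$ has
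exactly $k$ letters, so the sets $Y_k$ are pairwise disjoint.

{\it Recurrent points.} Number the vertices of the graph underlying $Z$.
Let $Z_b$ be the set of recurrent points of $Z$ whose least visited
vertex is $b$, and let $\cL_b$ be the set of loops at $b$ occurring in
points of $Z_b$. By thinness and Lemma \ref{lem:markers}, there are
pairwise distinct integers $k(b)$, integers $N_b$, and length-preserving
injections
\[
\iota_b:\{v\in\cL_b:|v|\geq N_b\}\to\cM_{k(b)} .
\]

Call a word starting at $b$ {\it sparse} if any two of its occurrences
in a path start at least $N_b$ apart. Every $x\in Z_b$ contains a sparse
word. Indeed, $x$ is not periodic, so for each $0<j<N_b$ it has two
different edges at distance $j$. By recurrence, some word of $x$ starts
at $b$ and covers all these pairs, and that word is sparse.

Enumerate the sparse words. Given $x\in Z_b$, take the first one which
occurs in $x$, and cut $x$ at the start of each of its occurrences. By
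recurrence, this divides $x$ into loops $v\in\cL_b$ with $|v|\geq N_b$.
Replace each $v$, in place, by $\iota_b(v)$. This defines an equivariant
Borel map $Z_b\to Y_{k(b)}$. The image of $x$ determines $b$, since the
$Y_k$ are disjoint. It determines the cuts, since $\cM_{k(b)}$ is
non-overlapping, and hence it determines $x$. So these maps together
embed the recurrent points of $Z$ into $\bigcup_kY_k$.

{\it Nonrecurrent points.} In such a point $x$, some word has a leftmost
or a rightmost occurrence. Take the first such word in a fixed
enumeration. Let $t(x)$ be the position of its leftmost occurrence if
there is one, and of its rightmost occurrence otherwise. Then $t$ is
Borel and $t(\sigma x)=t(x)-1$. Fix a Borel injection
$\theta:Z\to\{\zero,\one\}^{\NN}$, and send $x$ to
\[
\cdots\zero\zero\zero\;\one\;\theta(\sigma^{t(x)}x)\in Y ,
\]
with the displayed $\one$ starting at position $t(x)$. This map is
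equivariant and Borel. The image of $x$ determines $t(x)$, and then
$\sigma^{t(x)}x$, so the map is injective. Its values have an infinite
run of $\zero$ and so lie in no $Y_k$.

We have now embedded $Z$ into $Y$. The image lies in $Y^\circ$ because
$Z$ has no periodic points.

{\it Absorption.} The disjoint union $\NN\times Z$ of countably many
copies of $Z$ is again $\lambda$-thin, in the Markov shift given by
countably many copies of the graph. So it too embeds, and
$Y^\circ\cong(\NN\times Z)\sqcup Y'$ for some subsystem $Y'$. As
$(\NN\times Z)\sqcup Z\cong\NN\times Z$, we get
$Y^\circ\sqcup Z\cong Y^\circ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:markers}]
Suppose occurrences of $u,v\in\cM_k$ share a position, with $u$ starting
no later than $v$. Both begin and end at $a$, so their letters are
aligned. If they start together, both end with the first $\one^k$, and
they coincide. Otherwise the prefix $\zero^k$ of $v$ starts inside $u$,
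after the first letter of $u$. It cannot be contained in $u$, so it
covers the last letter of $u$. This is impossible, since that letter is
$\one$.

Next fix $\delta\in(\gamma,\lambda)$. By (G1) there is an $m$ such that,
for each $j\geq m$, at least $\delta^j$ loops at $a$ of length $j$ begin
with $\one\zero$. Call such a loop a block if $m\leq j<2m$. Every
$n\geq m$ is a sum of integers in $[m,2m)$, so at least $\delta^n$ loops
$v$ of length $n$ are concatenations of blocks. For such a $v$, the
string $v\,\one\zero$ begins with $\one$, ends with $\zero$, and has no
run of $2m$ equal letters. Thus for $k\geq2m$ we have
$\zero^k\,v\,\one\zero\,\one^k\in\cM_k$. With
$\ell=|\zero^k\one\zero\one^k|$, this gives
$|\cM_k(n+\ell)|\geq\delta^n\geq\gamma^{n+\ell}$ for all large $n$.
\end{proof}

\section{Shifts of equal entropy}

Theorem \ref{common} rests on two further lemmas. Fix
$\lambda\in(1,\infty)$, and let $R=\sum_{n\geq0}R_nz^n$ with $R_0=1$ and
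$R_n=\lceil\lambda R_{n-1}\rceil$. Let $X$ be a mixing SPR Markov shift
of entropy $\log\lambda$, and let $f=\sum_{n\geq1}f_nz^n$ be the series
of the first return loops at a vertex $a$.

\begin{lemma}\label{lem:series}
The series $s=(1-f)R$ has nonnegative integer coefficients, constant
term $1$, and radius of convergence greater than $1/\lambda$.
\end{lemma}

Given a non-overlapping set $\cH$ of nonempty loops at $a$, let $X_\cH$
be the subsystem of points in which words of $\cH$ occur arbitrarily far
to the left and to the right. Let $\cC$ be the set of loops at $a$ which
end with a word of $\cH$ and contain no other occurrence of a word of
$\cH$.

\begin{lemma}\label{lem:cut}
The points of $X_\cH$ are the bi-infinite concatenations of words of
$\cC$, and each has only one such decomposition. The series $g$ of $\cH$
and the series $c$ of $\cC$ satisfy
\[
\frac{c}{1-c}=\frac{g}{1-f}\ .
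\]
\end{lemma}

Granting these for the moment, we prove the two remaining theorems of
the Introduction.

\begin{proof}[Proof of Theorem \ref{common}]
By Lemma \ref{lem:series}, there are $K>0$ and $\gamma\in(1,\lambda)$
such that the coefficients of $s$ satisfy $0\leq s_n\leq K\gamma^n$.
Apply Lemma \ref{lem:markers} to $X$, $a$ and $\gamma$, and fix a
suitable $k$. For every sufficiently large $N$,
\[
s_n\leq\gamma^{N+n}\leq|\cM_k(N+n)|\qquad\text{for all }n\geq0 .
\]
So we may form $\cH\subset\cM_k$ by choosing $s_n$ words of length $N+n$
for each $n\geq0$. This set is non-overlapping and has series
$g=z^N(1-f)R$. Lemma \ref{lem:cut} gives $c/(1-c)=z^NR$, that is,
\[
c=\frac{z^NR}{1+z^NR}\ .
\]

The right side depends only on $\lambda$ and $N$. Carry out the same
construction in $Y$, with $N$ large enough for both shifts, to obtain
$\cH'$ and $\cC'$. Then $\cC$ and $\cC'$ have the same series, so there
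is a length-preserving bijection $\cC\to\cC'$. By Lemma \ref{lem:cut},
applying it to each piece of a point is a Borel isomorphism from
$X_0=X_\cH$ onto $Y_0=Y_{\cH'}$.

Since $s_0=1$, there is a word $w\in\cH$. A recurrent point containing
$w$ lies in $X_0$. Hence $X^\circ\setminus X_0$ is $\lambda$-thin by
Lemma \ref{lem:spr}(1), and likewise so is $Y^\circ\setminus Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $h(X)=h(Y)$. If this entropy is zero, both free parts are empty.
Otherwise take $X_0,Y_0$ from Theorem \ref{common}, and set
$Z=X^\circ\setminus X_0$ and $Z'=Y^\circ\setminus Y_0$. Using Theorem
\ref{absorb} at the first and last steps,
\[
X^\circ\ \cong\ X^\circ\sqcup Z'\ =\ X_0^\circ\sqcup Z\sqcup Z'
\ \cong\ Y_0^\circ\sqcup Z'\sqcup Z\ =\ Y^\circ\sqcup Z\ \cong\ Y^\circ .
\]

Conversely, suppose $X^\circ\cong Y^\circ$. If $h(X)>0$, the measure of
maximal entropy of $X$ is ergodic with positive entropy, so it is
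carried by $X^\circ$. Transporting it to $Y$ gives $h(Y)\geq h(X)$. This
inequality is trivial if $h(X)=0$, and the reverse one holds by
symmetry.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:series}]
Clearly $s$ has integer coefficients and $s_0=1$. We have
$R_{n-j}\leq\lambda^{-j}R_n$ and, by Lemma \ref{lem:spr}(2),
$f(1/\lambda)=1$. Therefore
\[
s_n=R_n-\sum_{j=1}^nf_jR_{n-j}
\ \geq\ R_n\Big(1-\sum_{j=1}^nf_j\lambda^{-j}\Big)\ \geq\ 0 .
\]
Now write
\[
s=\frac{1-f}{1-\lambda z}\cdot(1-\lambda z)R .
\]
By Lemma \ref{lem:spr}(2), the first factor is holomorphic on a disk
about $0$ of radius greater than $1/\lambda$, as its numerator vanishes
at $1/\lambda$. The second factor has all its coefficients in $[0,1]$,
so it converges on the open unit disk.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Take a point of $X_\cH$, or a loop at $a$ ending with a word of $\cH$,
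and cut it at the end of each occurrence of a word of $\cH$. These
occurrences are disjoint, so the pieces belong to $\cC$. Conversely, in
a concatenation of words of $\cC$, the only occurrences of words of
$\cH$ are those ending the pieces. Any other would have to cross the end
of a piece, and would then overlap the word of $\cH$ ending that piece.

This proves the first claim. It also shows that the loops at $a$ ending
with a word of $\cH$ have series $c+c^2+\cdots=c/(1-c)$. On the other
hand, these loops are the words $vw$ with $w\in\cH$ and $v$ a possibly
empty loop at $a$, and $w$ is unique because $\cH$ is non-overlapping.
The loops $v$ have series $1/(1-f)$, so the same set has series
$g/(1-f)$.
\end{proof}

\begin{remark}
For $\lambda=2$ we have $R=1/(1-2z)$. The full $2$-shift has $f=2z$ and
$s=1$, so it needs a single marker, of length $N$. The shift of proper
$3$-colorings of $\mathbb Z$ has $f=2z^2/(1-z)$ and $s=(1+z)/(1-z)$, so
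it needs one marker of length $N$ and two of each greater length.
\end{remark}

The equal entropy embedding theorem of \cite{BBG2014}, read as a
statement about free parts, also follows.

\begin{corollary}
Let $Y$ be a mixing SPR Markov shift of entropy $\log\lambda>0$. Suppose
that one irreducible component $X'$ of a Markov shift $X$ is mixing and
SPR with entropy $\log\lambda$, and that every other component has
smaller entropy. Then $X^\circ\cong Y^\circ$.
\end{corollary}

\begin{proof}
A recurrent point lies in an irreducible component, so
$Z=X^\circ\setminus X'$ is $\lambda$-thin by (G1). Theorems \ref{main}
and \ref{absorb} give $X^\circ\cong Y^\circ\sqcup Z\cong Y^\circ$.
\end{proof}

We finish with the classification for arbitrary period.

\begin{theorem}\cite{BBG2014}
Irreducible SPR Markov shifts $X,Y$ of positive entropy satisfy
$X^\circ\cong Y^\circ$ if and only if their entropies and periods agree.
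Irreducible SPR Markov shifts $X,Y$ of any entropy satisfy $X\cong Y$ if
and only if their entropies, their periods, and their numbers of
periodic orbits of each length agree.
\end{theorem}

\begin{proof}
Suppose the entropies are positive. Let $X$ have period $p$ and measure
of maximal entropy $\mu$. Then $X=\bigsqcup_{i=0}^{p-1}\sigma^iX'$,
where $X'$ is the set of points whose vertex at time $0$ lies in a fixed
cyclic class. The system $(X',\sigma^p)$ is a mixing Markov shift of
entropy $p\,h(X)$, whose edges are the paths of length $p$ starting in
that class. It has $p\mu|_{X'}$ as a measure of maximal entropy. This
measure satisfies \eqref{eq:spr}, because points of $X'$ return to $X'$
only at multiples of $p$. So $(X',\sigma^p)$ is SPR. If $Y$ has the same
entropy and period, Theorem \ref{main} gives an isomorphism $\psi$
between the free parts of $(X',\sigma^p)$ and $(Y',\sigma^p)$. Then
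$\sigma^ix\mapsto\sigma^i\psi(x)$ is an isomorphism
$X^\circ\to Y^\circ$.

Conversely, an isomorphism $X^\circ\to Y^\circ$ preserves entropy, as in
the proof of Theorem \ref{main}. By (G2) it therefore matches the two
measures of maximal entropy. These determine the periods, since the
measure-preserving shift of a stationary irreducible Markov chain of
period $p$ has exactly the $p$th roots of unity as eigenvalues.

The second statement follows from the first, since the periodic points
form a countable set and can be matched orbit by orbit. In entropy zero
it is trivial, as each shift is then a single periodic orbit.
\end{proof}

\end{document}
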